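# Count Only the Survivors: A Short Proof of the Filmus–Ward Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filmus and Ward showed that a monotone submodular function of curvature $c$ can be maximized over a matroid to within a factor $(1-e^{-c})/c$ by single-element exchanges, with no rounding. We give a short proof that includes the high-probability guarantee and the running time. The algorithm repeatedly evicts a random element of a base and replaces it greedily. The analysis follows only the elements that will never be evicted. They form an increasing chain of sets, so evictions need no accounting and the textbook greedy recurrence applies.

## 1. Introduction

Let $\mathcal M$ be a matroid of rank $r\ge1$ on $n\ge2$ elements, and let $f$ be a monotone submodular function on its ground set with $f(\emptyset)=0$. Both are given by oracles. Write $f(b\mid A)=f(A+b)-f(A)$, and let $\mathrm{OPT}$ be the largest value of a base. We say that $f$ has *curvature at most* $c\in(0,1]$ if
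$$
f(A\cup B)\ge f(A)+(1-c)f(B)\qquad\text{for all disjoint independent sets }A,B. \tag{1}
$$
This is the weakest form of the hypothesis in [7], and it always holds with $c=1$. Put $\rho(c)=(1-e^{-c})/c$, so that $\rho(1)=1-1/e$.

**Theorem.** Let $f$ have curvature at most $c$, and let $\alpha\ge1$. There are randomized algorithms, which are not given $c$, with the following guarantees.

**(a)** Given $\varepsilon\in(0,1]$, the first runs in time $\tilde O(\alpha r^3n\varepsilon^{-3})$. With probability at least $1-2n^{-\alpha}$ it returns a base of value at least $(\rho(c)-\varepsilon)\mathrm{OPT}$.

**(b)** Given any $c_0\in(0,c]$, the second runs in time $\tilde O(\alpha r^6n^2c_0^{-3})$. With the same probability it returns a base of value at least $\rho(c)\,\mathrm{OPT}$.

Both are combinatorial: each of their runs keeps one base and changes it only by single-element exchanges.

As in [7], an oracle call takes unit time and $\tilde O$ hides logarithmic factors.

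Filmus and Ward's main result [7, Theorem 3] is (a), with $c$ known and time $\tilde O(\alpha r^4n\varepsilon^{-3})$. Their Theorem 5 handles unknown $c$ at the cost of another factor $1/\varepsilon$. Their Theorem 4 is (b), with $c$ known and time $\tilde O(\alpha r^7n^2)$. That bound also hides a factor $c^{-3}$, since its proof takes $\varepsilon=(1-\rho(c))/r$. We obtain all three guarantees, using a different algorithm from theirs.

### Previous proofs

The ratio $1-1/e$ is optimal for polynomially many value queries [9]. There are three main ways to attain it.

1. **Continuous greedy.** Calinescu, Chekuri, Pál and Vondrák [6] optimize the multilinear extension $F$ of $f$ and then apply a lossless rounding theorem. Vondrák [14] obtained $\rho(c)$ this way.

2. **Non-oblivious local search.** Filmus and Ward [7] design a potential function whose coefficients make the unwanted terms cancel. They then bound the potential and prove convergence under sampling noise. Buchbinder and Feldman [3] gave a simpler, deterministic version, whose cost is exponential in $1/\varepsilon$. Building on their potential, Terao [13] reached $\tilde O(n\,\mathrm{poly}(1/\varepsilon))$ queries.

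3. **Swaps at increasing density.** The simplest proof I know is that of Ganz Rozenman, Kulik, Schwartz and Singh [8]. They make random swaps at the events of a non-homogeneous Poisson process and follow $\mathbb E F(p\mathbf 1_S)$ as $p$ rises to $1$. Buchbinder, Feldman, Liu and Sarkar [4] follow the same quantity in discrete steps, for random-order streams. In this approach a swap loses the contribution of the evicted element, and properties of $F$ show that raising $p$ repays the loss.

Under the stronger hypothesis that (1) holds for all disjoint sets, Sviridenko, Vondrák and Ward [12] improved the ratio to $1-c/e-\varepsilon$.

### What is new

The contribution is the analysis in Section 3. Which positions of the base are evicted is decided by coins that ignore $f$. We may therefore look ahead and define $R_t$ as the part of the current base that is never evicted later. Then
$$R_0\subseteq R_1\subseteq\dots\subseteq R_T=\text{the output}$$
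in every outcome, and we analyze this chain as Nemhauser, Wolsey and Fisher [10] analyze the greedy algorithm.

The proofs in approaches 2 and 3 must measure what an eviction loses and cancel that loss against something else. Here that step disappears. The proof also needs no multilinear calculus, continuous-time process, designed potential, convergence argument or rounding. To my knowledge this argument is new.

The algorithm itself is a discrete-time variant of the process in [8], and $\mathbb Ef(R_t)$ is the analogue of the quantity followed there. Random base exchanges appear earlier in [5]. Greedy choices made against a later random selection appear, for partition matroids, in [11]. I claim no record for running time or approximation ratio.

## 2. Tools

We quote two textbook facts.

**Brualdi's exchange lemma [2].** For any bases $S=\{s_1,\dots,s_r\}$ and $O$, one can write $O=\{o_1,\dots,o_r\}$ so that every $S-s_i+o_i$ is a base. In particular, $o_i\in S$ implies $o_i=s_i$.

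**Hoeffding's bound for a maximum [1, Lemma 2.2 and §2.5].** Suppose each of $Y_1,\dots,Y_m$ is an average of $N$ independent random variables with values in $[0,M]$. The $Y_k$ may depend on one another. Then
$$\mathbb E\max_k\,(Y_k-\mathbb EY_k)\le M\sqrt{(\ln m)/(2N)}.$$

We also need the usual greedy inequality. For $c=1$ it is immediate from $\sum_{o\in O}f(o\mid Q)\ge f(O)-f(Q)$. The version with curvature is from [7], and we include the proof.

**Lemma.** For $S$ and $O$ indexed as above and every $Q\subseteq S$,
$$
\sum_{i=1}^r f(o_i\mid Q-s_i)\ge f(O)-c\,f(Q). \tag{2}
$$

*Proof.* By submodularity and (1), the terms with $o_i\notin Q$ sum to at least
$$f(O\cup Q)-f(Q)\ge f(O)+(1-c)f(Q\setminus O)-f(Q).$$
If $o_i\in Q$, then $o_i=s_i$, and the term is at least $(1-c)f(\{o_i\})$ by (1). These terms sum to at least $(1-c)f(Q\cap O)$. Add the two bounds and use $f(Q\setminus O)+f(Q\cap O)\ge f(Q)$. ∎

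## 3. The algorithm and its survivors

A *$p$-sample* of a set keeps each element independently with probability $p$. Fix $\eta\in(0,1/4]$ and put
$$
\delta=\eta/r,\qquad T=\lceil\delta^{-1}\ln(1/\eta)\rceil,\qquad N=\lceil\delta^{-2}\ln n\rceil,\qquad p_t=(1-\delta)^{T-t}.
$$

> **Algorithm.** Store any base $S=\{s_1,\dots,s_r\}$ in $r$ slots. In each round $t=1,\dots,T$:
>
> 1. Mark each slot independently with probability $\delta$. Marks last for this round only.
> 2. If exactly one slot $i$ is marked, *refill* it as follows. Draw independent $p_t$-samples $Q_1,\dots,Q_N$ of $S-s_i$. Among all $b$ for which $S-s_i+b$ is a base, including $b=s_i$, choose one that maximizes $\sum_j f(Q_j+b)$. Put it in slot $i$ in place of $s_i$.
>
> Return $S$.

Note that $p_t$ is the probability that a given slot is never marked after round $t$. So a refill picks the element that adds most to a simulated set of survivors.

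**Proposition.** The output has expected value at least $(1-\eta)^3\rho(c)\,\mathrm{OPT}$.

*Proof.* Let $S_t$ be the base after round $t$, with $S_0$ the initial base. Define the *survivors*
$$
R_t=\{\text{elements of }S_t\text{ whose slots are not marked in any round after }t\}.
$$
An unmarked slot keeps its element, so $R_0\subseteq R_1\subseteq\dots\subseteq R_T=S_T$.

**One round.** Fix $t$ and condition on everything before round $t$. This fixes $S_{t-1}=\{s_1,\dots,s_r\}$. Index an optimal base $O$ by Brualdi's lemma.

Let $b_i$ be the element that round $t$ would choose if it refilled slot $i$. (Imagine that the samples are drawn for every $i$.) Let $Q$ be the set of those $s_i$ whose slots are not marked after round $t$. Then $Q$ is a $p_t$-sample of $S_{t-1}$. The set $Q$, the marks of round $t$, and the vector $(b_i)$ are independent, because they use different coins.

If no slot is marked in round $t$, then $R_{t-1}=Q$. This event has probability $a=(1-\delta)^r\ge1-\eta$, so
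$$
\mathbb Ef(R_{t-1})\ge a\,\mathbb Ef(Q). \tag{3}
$$

If only slot $i$ is marked in round $t$, and it is never marked again, then $R_{t-1}=Q-s_i$ and $R_t=Q-s_i+b_i$. This event has probability $\delta(1-\delta)^{r-1}p_t\ge a\delta p_t$, and it is independent of the pair $(b_i,\,Q-s_i)$. These $r$ events are disjoint, and $f(R_t)\ge f(R_{t-1})$ in every outcome. Hence
$$
\mathbb E[f(R_t)-f(R_{t-1})]\ge a\delta p_t\sum_{i=1}^r\mathbb Ef(b_i\mid Q-s_i). \tag{4}
$$

**The greedy choice.** Fix $i$. For a candidate $b$, let $w(b)=\mathbb Ef(b\mid Q-s_i)$. The element $b_i$ maximizes the unbiased estimate $\hat w(b)=\frac1N\sum_jf(b\mid Q_j)$, whose terms lie in $[0,f(\{b\})]\subseteq[0,\mathrm{OPT}]$. Hoeffding's bound gives $\mathbb E\max_b(\hat w(b)-w(b))\le\delta\,\mathrm{OPT}$. Since $b_i$ is independent of $Q$ and $o_i$ is a candidate,
$$
\mathbb Ef(b_i\mid Q-s_i)=\mathbb E\,w(b_i)\ge\mathbb E\,\hat w(b_i)-\delta\,\mathrm{OPT}\ge\mathbb E\,\hat w(o_i)-\delta\,\mathrm{OPT}=w(o_i)-\delta\,\mathrm{OPT}.
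$$
Sum over $i$, and use (2) and $r\delta=\eta$:
$$
\sum_{i=1}^r\mathbb Ef(b_i\mid Q-s_i)\ge(1-\eta)\mathrm{OPT}-c\,\mathbb Ef(Q). \tag{5}
$$

**The recurrence.** Substitute (5) into (4), apply (3), and remove the conditioning. With $v_t=\mathbb Ef(R_t)$ and $W=(1-\eta)^2\mathrm{OPT}$, we get
$$
v_t-v_{t-1}\ge\delta p_t\,(W-c\,v_{t-1}),
$$
or equivalently $W-cv_t\le(1-c\delta p_t)(W-cv_{t-1})$. Now $v_0\ge0$ and $\sum_{t=1}^T\delta p_t=1-(1-\delta)^T\ge1-\eta$, so
$$W-cv_T\le W\prod_{t=1}^T(1-c\delta p_t)\le We^{-c(1-\eta)}.$$
Finally, $1-e^{-c(1-\eta)}\ge(1-\eta)(1-e^{-c})$ by concavity of $x\mapsto1-e^{-cx}$. Thus $\mathbb Ef(S_T)=v_T\ge(1-\eta)\rho(c)W$. ∎

## 4. Proof of the theorem

The remaining steps are standard: repetition for (a), and guessing one element for (b), as in [7].

**Part (a).** Take $\eta=\varepsilon/4$. Run the algorithm $L=\lceil\alpha\eta^{-1}\ln n\rceil$ times independently and return the best output.

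Let $\theta=(\rho(c)-\varepsilon)\mathrm{OPT}$. We may assume $\theta>0$. By the Proposition, a single run satisfies
$$
\theta+\eta\,\mathrm{OPT}\le\mathbb Ef(S_T)\le\theta+\mathrm{OPT}\cdot\Pr[f(S_T)\ge\theta].
$$
So each run reaches $\theta$ with probability at least $\eta$. All runs fail with probability at most $e^{-\eta L}\le n^{-\alpha}$.

Each of the $TL$ rounds is a refill independently with probability at most $r\delta=\eta$. Let $X$ be the total number of refills, and put $\mu=\eta TL\ge L\ge\alpha\ln n$. Then $\mathbb Ee^X\le(1+2\eta)^{TL}\le e^{2\mu}$, so $\Pr[X>3\mu]\le e^{-\mu}\le n^{-\alpha}$. If more than $3\mu$ refills are called for, we stop and return any base. The total failure probability is at most $2n^{-\alpha}$.

A refill costs $O(nN)$, and all the marking costs $O(rTL)$. The worst-case time is therefore
$$
O(\mu nN+rTL)=O\!\left(\alpha\,r^3n\,\varepsilon^{-3}\log^2 n\,\log(4/\varepsilon)\right).
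$$

**Part (b).** If $r=1$, return the best base. Otherwise put $\varepsilon=c_0/(3r)$. For each $x$ with $\{x\}$ independent, apply (a) to the contraction $\mathcal M/x$ and the function $f_x(A)=f(A+x)-f(\{x\})$, keeping the original $n$ in the parameters. Add $x$ to the result, and return the best base found. This takes time $\tilde O(\alpha r^6n^2c_0^{-3})$.

The function $f_x$ is monotone and submodular, and $f_x(\emptyset)=0$. It also satisfies (1) on $\mathcal M/x$: apply (1) to $A+x$ and $B$, and use $f(B)\ge f_x(B)$.

By submodularity, some $x$ in an optimal base has $f(\{x\})\ge\mathrm{OPT}/r$. For this $x$ the contracted optimum is $\mathrm{OPT}-f(\{x\})$. So with probability at least $1-2n^{-\alpha}$ we obtain value at least
$$
f(\{x\})+(\rho(c)-\varepsilon)\bigl(\mathrm{OPT}-f(\{x\})\bigr)\ \ge\ \Bigl(\rho(c)+\frac{1-\rho(c)}r-\varepsilon\Bigr)\mathrm{OPT}\ \ge\ \rho(c)\,\mathrm{OPT}.
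$$
The last step uses $1-\rho(c)\ge c/2-c^2/6\ge c/3$. ∎

## Appendix. The locality inequality

The proof above bypasses the Filmus–Ward potential $g$. Their inequality for it [7, Theorem 1] is used elsewhere, for example in [12], so we record that it also follows quickly from (2). I claim no novelty for this computation. A continuous version appears in [15].

Let $h_S(p)=\mathbb Ef(Q)$, where $Q$ is a $p$-sample of $S$, and let $\kappa=c/(e^c-1)$. Written as an integral, their potential is
$$g(S)=\kappa\int_0^1e^{cp}\,\frac{h_S(p)}{p}\,dp.$$
Let $S$ and $O$ be any bases, indexed by Brualdi's lemma. The expectation $\mathbb Ef(Q)$ is affine in each element's inclusion probability, so
$$
h_S'(p)=\sum_i\mathbb Ef(s_i\mid Q-s_i),\qquad
\frac{h_{S-s_i+o_i}(p)-h_S(p)}{p}=\mathbb E\bigl[f(o_i\mid Q-s_i)-f(s_i\mid Q-s_i)\bigr].
$$
Sum the second identity over $i$, apply (2), and integrate:
$$
\sum_i\bigl[g(S-s_i+o_i)-g(S)\bigr]\ \ge\ \kappa\int_0^1e^{cp}\bigl(f(O)-c\,h_S(p)-h_S'(p)\bigr)\,dp\ =\ f(O)-\frac{ce^c}{e^c-1}f(S).
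$$
This is their inequality.
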